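# A short proof that generic hom-polytopes are almost simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogart, Contois and Gubeladze proved that for two generic polygons $P$ and $Q$, every rank two vertex of the polytope $\operatorname{Hom}(P,Q)$ of affine maps $P\to Q$ is simple. Their proof reduces the statement to 31 symbolic determinants, which are checked by computer. We give a half-page proof that uses only elementary linear algebra and consists of moving one vertex of $P$. A second short argument determines which vertices are simple for generic polytopes of any dimensions. This settles a conjecture of the same authors.

## 1. Statements and previous work

Fix dimensions $d,e\ge1$ and integers $m\ge d+1$, $n\ge e+1$. To $p=(p_1,\dots,p_m)\in(\mathbb R^d)^m$ and $a=(a_1,\dots,a_n)\in(\mathbb R^e)^n$ associate

$$
P=\operatorname{conv}(p_1,\dots,p_m),\qquad Q=\{y\in\mathbb R^e:\ a_i\cdot y\le1\ \text{ for all } i\}.
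$$

Let $R$ be the open set of pairs $(p,a)$ for which $P$ is a $d$-polytope with $m$ vertices and $Q$ is an $e$-polytope with $n$ facets. This is the parameter space $R_{d,m}\times R'_{e,n}$ of [1].

The affine maps $f$ with $f(P)\subseteq Q$ form the *hom-polytope* $\operatorname{Hom}(P,Q)$; see [5, §9.4]. The *rank* of $f$ is $\dim f(P)$, and *full rank* means rank $\min(d,e)$. A vertex of an $N$-dimensional polytope is *simple* if it lies on exactly $N$ facets.

**Theorem 1** (Bogart–Contois–Gubeladze [1, Theorem 6.1]). *Let $d=e=2$. There is a dense open set $U\subseteq R$ such that, for every $(p,a)\in U$, every rank two vertex of $\operatorname{Hom}(P,Q)$ is simple.*

The proof in [1] encodes seven facets through a vertex as a bipartite graph. Four geometric observations reduce the possibilities to 31 graphs. For each graph, Macaulay2 verifies that a symbolic $7\times7$ determinant is not identically zero. I know of no other proof. Later papers treat special polytopes [2] and polytopal complexes [3].

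Conjecture 6.4 of [1] asserts that for all $d,e,m,n$ there is a dense open subset of $R$ on which every full rank vertex is simple. The authors note that the number of graphs to be checked grows very rapidly with the dimensions.

**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It enumerates no cases, evaluates no determinant, and uses no result of [1].

Sections 3 and 4, which are not needed for that proof, establish two further results. For $f\in\operatorname{Hom}(P,Q)$, let

$$
G_i=\{x\in P:\ a_i\cdot f(x)=1\}
$$

be the face of $P$ that $f$ sends into the $i$th facet of $Q$. It may be empty or all of $P$. We set $\dim\emptyset=-1$.

**Theorem 2.** *For all $d,e,m,n$ there is a dense open set $U\subseteq R$ such that the following hold for $(p,a)\in U$ and $f\in\operatorname{Hom}(P,Q)$.*

*(a) The smallest face of $\operatorname{Hom}(P,Q)$ containing $f$ has codimension $\sum_i(\dim G_i+1)$.*

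*(b) If $f$ is a vertex and exactly $c$ facets of $Q$ contain $f(P)$, then $f$ lies on exactly*

$$
e(d+1)+c\,(m-d-1)
$$

*facets. Thus a vertex $f$ of any rank is simple if and only if $P$ is a simplex or $f(P)$ meets the interior of $Q$.*

**Corollary 3.** *Conjecture 6.4 of [1] is false whenever $2\le d<e$ and $m\ge d+2$. It is true in all other cases, and in particular whenever $d\ge e$.*

Describing genericity by determinants of the facet equations follows [1]. The fact that a point lies on at most two edges of a polygon is also used there. The new step is to perturb a hypothetical non-simple vertex's source polygon, which makes it unnecessary to know which determinants are nonzero.

## 2. Proof of Theorem 1

The first two paragraphs apply in all dimensions.

**Contacts.** The affine maps $g:\mathbb R^d\to\mathbb R^e$ form a vector space of dimension $N=e(d+1)$. In this space $\operatorname{Hom}(P,Q)$ is defined by the linear inequalities $a_i\cdot g(p_j)\le1$. It has dimension $N$, because $g=0$ satisfies them all strictly. Call $(i,j)$ a *contact* of $f$ if $a_i\cdot f(p_j)=1$. For a set $E$ of index pairs, consider the linear system in the unknown $g$

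$$
S_E(p,a):\qquad a_i\cdot g(p_j)=1\quad\text{for all }(i,j)\in E.
$$

By its rank we mean the rank of its coefficient matrix. As for any polytope given by inequalities, the contacts of a vertex give a system of rank $N$, and a vertex with only $N$ contacts is simple.

**The set $U$.** The minors of the augmented matrix of the system of all $mn$ equations are polynomials in $(p,a)$. Discard those that are identically zero, and let $U\subseteq R$ be the set where none of the others vanishes. Then $U$ is open and dense in $R$, and each submatrix has constant rank on $U$. A linear system is solvable exactly when its coefficient matrix and augmented matrix have the same rank. Therefore:

> $(*)$ For each $E$, neither the rank nor the solvability of $S_E(p,a)$ depends on the point $(p,a)\in U$.

**The argument.** Now let $d=e=2$, so that $N=6$. Let $(p,a)\in U$, and let $f$ be a rank two vertex with set of contacts $E$. Suppose that $|E|>6$. Since $S_E(p,a)$ has rank $6$, we can delete some pair $(k,l)$ from $E$ so that the remaining set $E'$ still gives a system of rank $6$.

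The point $f(p_l)$ lies on the $k$th edge of $Q$ and on at most one other edge. Adjacent edges are not parallel. So we can choose a vector $v\ne0$ that is not parallel to the $k$th edge, but is parallel to the other edge if there is one. Since $f$ is invertible, we can define

$$
p'_l=f^{-1}\bigl(f(p_l)+\varepsilon v\bigr),\qquad p'_j=p_j\quad(j\ne l).
$$

Take $\varepsilon>0$ so small that $(p',a)\in U$.

By the choice of $v$, the map $f$ satisfies every equation of $S_E(p',a)$ except the one indexed by $(k,l)$, which it violates. By $(*)$, the system $S_{E'}(p',a)$ has rank $6$, so $f$ is its only solution. Hence $S_E(p',a)$ has no solution. But $S_E(p,a)$ has the solution $f$, which contradicts $(*)$.

Thus $|E|=6$, and $f$ is simple. $\blacksquare$

**Remark.** Only $P$ was moved. We may therefore fix $a$ and regard the minors as polynomials in $p$ alone. The same proof then shows that for *every* polygon $Q$, for instance a regular one, the conclusion holds for a dense open set of $m$-gons $P$.

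## 3. Proof of Theorem 2

We use the set $U$ of Section 2. Let $(p,a)\in U$, let $f\in\operatorname{Hom}(P,Q)$, and let $E$ be the set of contacts of $f$.

**(a)** The codimension of the smallest face containing $f$ is the rank of $S_E(p,a)$. This is the rank of the linear map

$$
T:\ g\longmapsto\bigl(a_i\cdot g(p_j)\bigr)_{(i,j)\in E}\in\mathbb R^E .
$$

The image of $T$ lies in the subspace

$$
L=\Bigl\{\bigl(h_i(p_j)\bigr)_{(i,j)\in E}\ :\ h_1,\dots,h_n:\mathbb R^d\to\mathbb R\ \text{ affine}\Bigr\}.
$$

For fixed $i$, the points $p_j$ with $(i,j)\in E$ are the vertices of $G_i$. Hence $\dim L=\sum_i(\dim G_i+1)$, and it remains to show that $L\subseteq\operatorname{im}T$.

Let $b\in\mathbb R^n$ be close to $(1,\dots,1)$, and let $h:\mathbb R^d\to\mathbb R$ be an affine function whose coefficients are close to those of the constant function $1$. Put

$$
a'_i=a_i/b_i,\qquad p'_j=p_j/h(p_j).
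$$

Then $(p',a')\in U$. Since $f$ solves $S_E(p,a)$, property $(*)$ shows that $S_E(p',a')$ has a solution $x\mapsto Ax+t$. Clearing denominators gives

$$
a_i\cdot\bigl(Ap_j+h(p_j)\,t\bigr)=b_i\,h(p_j)\qquad\text{for all }(i,j)\in E.
$$

The map $x\mapsto Ax+h(x)t$ is affine, so the vector $\bigl(b_ih(p_j)\bigr)_{(i,j)\in E}$ lies in $\operatorname{im}T$.

This vector is bilinear in $(b,h)$, and a nonempty open subset of a real vector space spans that space. So the vector lies in $\operatorname{im}T$ for *all* $b$ and $h$. Taking $b$ to be the $i$th unit vector and $h=h_i$, and summing over $i$, gives $L\subseteq\operatorname{im}T$.

**(b)** We first record two routine facts.

*$P$ is simplicial.* Let $J$ be a set of $d+1$ indices. Since $a_1\ne0$, the system $S_{\{1\}\times J}$ has rank $d+1$ exactly when the points $p_j$, $j\in J$, are affinely independent. This happens somewhere in the dense set $U$, and hence everywhere in $U$ by $(*)$.

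*The $mn$ inequalities define distinct facets.* This is well known, and we recall the argument from [1, Proposition 2.1]. Choose $y$ in the relative interior of the $i$th facet of $Q$. Choose an affine function $\lambda:P\to[0,1]$ that equals $1$ at $p_j$ and nowhere else on $P$. Then $x\mapsto\lambda(x)y$ lies in $\operatorname{Hom}(P,Q)$, and $(i,j)$ is its only contact.

By the second fact, the number of facets through $f$ is $|E|$, which is the sum of the numbers of vertices of the faces $G_i$. By the first, each $G_i\ne P$ has $\dim G_i+1$ vertices. Each of the $c$ faces $G_i$ equal to $P$ has $(\dim G_i+1)+(m-d-1)$ vertices. If $f$ is a vertex, then $\sum_i(\dim G_i+1)=N$ by (a), and so

$$
|E|=N+c\,(m-d-1).
$$

Finally, if $c>0$, then $f(P)$ lies in the boundary of $Q$. If $c=0$, then every $G_i$ is a proper face, so $f$ maps the interior of $P$ into the interior of $Q$. $\blacksquare$

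The rescaling in (a) is modelled on the classical projective invariance of infinitesimal rigidity. The coefficient vectors of our equations are the tensors $a_i\otimes(p_j,1)$, and the link between generic tensors of this kind and rigidity is studied in [4]. No result of that theory is used here.

## 4. Proof of Corollary 3

If $d=1$ or $m=d+1$, then $P$ is a simplex. If $d\ge e$ and $f$ has full rank, then $f(P)$ is $e$-dimensional and so meets the interior of $Q$. In these cases the conjecture follows from Theorem 2(b).

Now let $2\le d<e$ and $m\ge d+2$. We claim that the following two properties hold on a nonempty open set $O\subseteq R$.

1. $Q$ is simple and has a $d$-dimensional face $F$ that is a simplex.
2. $P$ is simplicial, and some $d+1$ of its facet inequalities define a simplex $\Delta\supseteq P$.

For property 1, start with an $e$-simplex having the origin in its interior. Cut off a small neighbourhood of a vertex by a hyperplane, and do this $n-e-1$ times in all. The result is a simple polytope with $n$ facets, at least one of which is a simplex. That facet has a $d$-dimensional face, since $d\le e-1$.

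For property 2, note that $d+1$ facet inequalities define a simplex exactly when the origin is interior to the convex hull of their outer unit normals. This condition survives small changes of the normals. Start with a $d$-simplex and stack a sufficiently low pyramid on a facet, $m-d-1$ times in all. Each step adds one vertex, keeps the polytope simplicial, and replaces one facet by facets with nearly the same normal. So the condition is preserved.

Both properties survive small perturbations of $(p,a)$, which proves the claim.

Every dense open subset of $R$ contains a point of $O\cap U$. At such a point, let $f$ be an affine map taking $\Delta$ bijectively onto $F$. Then $f\in\operatorname{Hom}(P,Q)$, and $f$ has full rank $d$.

Exactly $e-d$ facets of $Q$ contain $F$, and for these $G_i=P$. Each of the $d+1$ facets of $F$ is the intersection of $F$ with a further facet of $Q$, and for these $G_i$ is a facet of $P$. Hence

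$$
\sum_i(\dim G_i+1)\ \ge\ (e-d)(d+1)+(d+1)d=N.
$$

By Theorem 2(a), $f$ is a vertex. By Theorem 2(b), it lies on $N+(e-d)(m-d-1)>N$ facets, so it is not simple. $\blacksquare$

**Example.** In the smallest counterexample, $Q$ is a tetrahedron and $P$ is a quadrilateral, viewed as a triangle with one corner cut off. Map that triangle onto a facet of $Q$. Two vertices of $P$ go to vertices of $Q$, and the other two go to interior points of edges. The resulting full rank vertex lies on $3+3+2+2=10$ facets of a $9$-dimensional polytope.

## References

[1] T. Bogart, M. Contois and J. Gubeladze, *Hom-polytopes*, Math. Z. 273 (2013), 1267–1296. arXiv:1111.3880. Numbering refers to the arXiv version.

[2] J. Gubeladze and J. Love, *Vertex maps between $\triangle$, $\Box$, and $\Diamond$*, arXiv:1304.3775.

[3] M. Bakuradze, A. Gamkrelidze and J. Gubeladze, *Affine hom-complexes*, Port. Math. 73 (2016), 183–205.

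[4] J. Brakensiek, M. Dhar, J. Gao, S. Gopi and M. Larson, *Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes*, arXiv:2405.00778.

[5] G. M. Ziegler, *Lectures on Polytopes*, Graduate Texts in Mathematics 152, Springer, 1995.
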